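\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Exp}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mA}{\mathbf A}\newcommand{\mE}{\mathbf E}\newcommand{\mG}{\mathbf G}
\newcommand{\mH}{\mathbf H}\newcommand{\mI}{\mathbf I}\newcommand{\mM}{\mathbf M}
\newcommand{\mP}{\mathbf P}\newcommand{\mU}{\mathbf U}\newcommand{\mW}{\mathbf W}
\newcommand{\mX}{\mathbf X}\newcommand{\mY}{\mathbf Y}\newcommand{\mZ}{\mathbf Z}
\newcommand{\mL}{\mathbf\Lambda}\newcommand{\mD}{\mathbf\Delta}
\newcommand{\vx}{\mathbf x}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
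\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Long Products of Random Matrices and\\ Ville's Inequality Without the Dimension Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the squared norm of a long, normalized product of independent random matrices is at most linear in its cumulative variance, with no dimension factor, when the entries of each factor are weakly correlated. Earlier general bounds were exponential in the standard deviation and grew with the dimension. Our bounds have the sharp leading constants of free probability, and the correlation condition has the optimal dependence on the dimension. No invariance or Gaussianity is assumed.

As a consequence, the threshold $d/\alpha$ in the matrix Ville's inequality for positive semidefinite product martingales can be lowered to about $\mathrm e(1+\tau)$, where $\tau$ is the cumulative variance. The proofs split the orbit of a vector into two parts and track a weighted energy.
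\end{abstract}

\section{Introduction}

Let $\mE_1,\mE_2,\dots$ be independent positive semidefinite (PSD) random $d\times d$ matrices with mean $\mI$. The process
\begin{equation}\label{eq:Y}
\mY_k=\sqrt{\mE_1}\cdots\sqrt{\mE_k}\,\sqrt{\mE_k}\cdots\sqrt{\mE_1}
\end{equation}
is a PSD martingale. Wang and Ramdas \cite{WR} use it as a sequential test statistic, and their \emph{matrix Ville's inequality} gives
\begin{equation}\label{eq:MVI}
\Pr\big(\exists k,\ \mY_k\npreceq (d/\alpha)\mI\big)\le\alpha .
\end{equation}
The factor $d$ is needed in general, since $\mY_k$ may carry $d$ independent scalar martingales on its diagonal. It is the multiplicative counterpart of the $\log d$ in the matrix Bernstein and Freedman inequalities.

For \emph{sums} of random matrices, this logarithm is now known to leave the leading term when the entries are weakly correlated, a phenomenon called \emph{intrinsic freeness} \cite{BBvH,BvH,T,BKNPW}. To our knowledge, no such theory has been available for long \emph{products}. With $\tau=\sum_{k\le n}\|\Exp(\mE_k-\mI)^2\|$, the existing moment method for products \cite{HNTW} leads at best to thresholds of the form $\exp(O(\sqrt{\tau\log(d/\alpha)}))$.

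We prove that, under an intrinsic freeness condition,
\begin{equation}\label{eq:b}
\Pr\big(\exists k\le n,\ \mY_k\npreceq(1+\delta)\,b(\tau)\,\mI\big)\le\alpha,
\qquad b(\tau):=\min_{u>0}\Big(1+\frac1u\Big)\mathrm e^{u\tau}\le \mathrm e(1+\tau).
\end{equation}
Our main results are the following.
\begin{enumerate}
\item A product of $n$ centered random matrices with unit variance and general covariance structure has squared norm at most about $(n+1)^{n+1}/n^n\approx \mathrm e n$ (Theorem~\ref{thm:layers}). Multiplying the individual norms gives $4^n$.
\item A product of any number of factors, each close to its mean and with second moments at most $\mI$, has squared norm at most about $b(\tau)$ (Theorem~\ref{thm:drift}).
\item The dimension-free Ville's inequality \eqref{eq:b} holds (Theorem~\ref{thm:ville}). For covariance testing it lowers the rejection threshold from $d/\alpha$ to $5$ (Example~\ref{ex:cov}).
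\item Both leading constants are attained, and the logarithm in the correlation condition is optimal (Section~\ref{sec:tight}).
\end{enumerate}

Section~\ref{sec:prelim} reviews earlier work and sets up the operators we use. Section~\ref{sec:centered} treats centered factors, where the method is easiest to see. Section~\ref{sec:drift} treats factors with a mean and derives \eqref{eq:b}. Section~\ref{sec:remarks} discusses tightness and limitations, and Section~\ref{sec:proofs} contains the two deferred proofs.

\section{Preliminaries and Related Work}\label{sec:prelim}

\subsection{Matrix Parameters}

Matrices are $d\times d$, real or complex, and are written in bold. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm and $\preceq$ for the Loewner order. The symbols $\lesssim$ and $O(\cdot)$ hide universal constants. For a centered random matrix $\mX$, define
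\[
s(\mX)^2=\max\{\|\Exp\mX^*\mX\|,\|\Exp\mX\mX^*\|\},\qquad
v(\mX)^2=\sup_{\|\mM\|_{\mathrm F}=1}\Exp|\tr(\mM^*\mX)|^2 .
\]
Thus $s^2$ is the matrix variance, and $v^2$ is the norm of the covariance matrix of the entries. For i.i.d.\ entries of variance $1/d$, we have $s=1$ and $v^2=1/d$. Both parameters are unchanged by taking adjoints, and neither increases when terms are deleted from an independent sum.

The minimum in \eqref{eq:b} is attained at the root $u_\tau>0$ of $u(1+u)\tau=1$. In particular,
\begin{equation}\label{eq:ut}
u_\tau\tau\le1,\qquad 1/u_\tau=\tau+u_\tau\tau\le1+\tau .
\end{equation}

\subsection{Concentration for Sums and Products}

\paragraph{Sums.} Bandeira, Boedihardjo and van Handel \cite{BBvH} showed that $v$ controls the distance between a Gaussian matrix and its free model. Brailovskaya and van Handel \cite{BvH} extended the theory to independent sums, and Tropp \cite{T} gave Gaussian comparison theorems that also cover additive martingales. Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} recently developed an approach through operators on Fock spaces. Linearization carries results for sums over to polynomials of fixed degree. Here the degree grows, and in Section~\ref{sec:drift} it is arbitrary.

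\paragraph{Products.} General nonasymptotic bounds are due to Huang, Niles-Weed, Tropp and Ward \cite{HNTW}; see also \cite{HW,KMS}. They keep a factor $\sqrt{\log d}$ next to the standard deviation. Much finer results are known for i.i.d.\ entries or invariant ensembles \cite{AGT,HP,K}. In free probability, linear growth of the squared norm of a product was established by Kargin \cite{Kar} and Kemp and Speicher \cite{KS}, and de la Salle \cite{dlS} treated operator coefficients. The number $b(\tau)$ is the right edge of Biane's free positive multiplicative Brownian motion \cite{B}.

Two of our ingredients are borrowed. Splitting a matrix into creation and annihilation operators is standard in free probability \cite{HPi}, and Fock space methods are applied to matrix concentration in \cite{BKNPW}. Bounding crossing terms by $v$ is the idea of \cite{BBvH}. The new ingredient is an energy estimate that can be iterated along the whole product.

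\subsection{Creation and Annihilation Operators}\label{sec:ops}

Let $(\mX_j)$ be finitely many bounded, centered random matrices on a product probability space, with $\mX_j$ a function of the coordinate $\omega_j$. Random matrices act by multiplication on the space $\cH$ of square integrable random vectors in $\mathbb C^d$, whose norm we denote by $|\cdot|$.

Let $\Exp_j$ integrate out $\omega_j$, and put $N_j=1-\Exp_j$ and $N=\sum_jN_j$. The $N_j$ are commuting orthogonal projections. They give the Hoeffding decomposition $\cH=\bigoplus_S\cH_S$, where $N_j$ equals $1$ on $\cH_S$ if $j\in S$ and $0$ otherwise. We write $h_S$ for the components of $h$, and $\Pi_q$ for the projection onto $\{N\le q\}$. Since $\mX_j$ is centered,
\begin{equation}\label{eq:split}
\mX_j=C_j+D_j^*+B_j,\qquad C_j=\mX_j\Exp_j,\quad D_j=\mX_j^*\Exp_j,\quad B_j=N_j\mX_jN_j .
\end{equation}
The \emph{creation operators} $C_j,D_j$ map $\cH_S$ to $\cH_{S\cup j}$ if $j\notin S$, and vanish on $\cH_S$ otherwise. They satisfy $C_j^*C_j=(\Exp\mX_j^*\mX_j)\Exp_j$ and $D_j^*D_j=(\Exp\mX_j\mX_j^*)\Exp_j$. All three operators commute with $N_i$ for $i\ne j$.

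The next lemma will show that creation operators with different indices have nearly orthogonal ranges.

\begin{lemma}[Crossing Inequality]\label{lem:cross}
Let $\mX,\mX'$ be bounded centered random matrices, and let $h,h'\in\cH$. Suppose that $(\mX,h')$ is independent of $(\mX',h)$. Then, for every deterministic $\mL$,
\begin{equation}\label{eq:cross}
|\ip{\mX h}{\mL\mX'h'}|\le\|\mL\|\,v(\mX)\,v(\mX')\,|h|\,|h'| .
\end{equation}
\end{lemma}
\begin{proof}
By independence, the inner product equals $\sum_{a,b}\Lambda_{ab}\sum_{i,j}F_{a,ij}F'_{b,ij}$, where $F_{a,ij}=\Exp[\overline{X_{ai}}h'_j]$ and $F'_{b,ij}=\Exp[X'_{bj}\overline{h_i}]$. Its modulus is thus at most $\|\mL\|\|F\|_{\mathrm F}\|F'\|_{\mathrm F}$. For a scalar random variable $\varphi$, duality and Cauchy--Schwarz give $\|\Exp[\mX\bar\varphi]\|_{\mathrm F}^2\le v(\mX)^2\,\Exp|\varphi|^2$. Summing over coordinates yields $\|F\|_{\mathrm F}\le v(\mX)|h'|$, and likewise $\|F'\|_{\mathrm F}\le v(\mX')|h|$.
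\end{proof}

\section{Products of Centered Matrices}\label{sec:centered}

\begin{theorem}[Centered Products]\label{thm:layers}
Let $\mW_1,\dots,\mW_n$ be independent. Suppose each is a finite sum of independent centered random matrices of norm at most $R$, and that $s(\mW_k)\le1$ and $v(\mW_k)\le v_0$. Put $\varepsilon=n^{3/2}(v_0^2+R)$. For every $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\begin{equation}\label{eq:layers}
\|\mW_n\cdots\mW_1\|^2\le\frac{(n+1)^{n+1}}{n^n}\exp\Big(6\sqrt{\varepsilon\log(d/\alpha)}+8\varepsilon\Big).
\end{equation}
If $\Exp\mW_k^*\mW_k=\mI$ for all $k$, the same bound holds for $\max_{k\le n}\|\mW_k\cdots\mW_1\|^2$.
\end{theorem}

By the central limit theorem, Gaussian factors with any covariance are included with $R=0$. For example, give each factor an arbitrary sparsity pattern with $m$ independent $\mathcal N(0,1/m)$ entries in each row and column. For fixed $\alpha$, the exponential in \eqref{eq:layers} is then $1+o(1)$ as soon as $m\gg n^{3/2}\log d$.

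\begin{proof}
Index the summands of $\mW_k$ by disjoint sets $\cJ_k$. Fix an integer $p\ge1$, and let $\cH'$ be the sum of those $\cH_S$ with $|S\cap\cJ_k|\le p$ for all $k$. Let $\hat C_k,\hat D_k,\hat B_k$ be the compressions to $\cH'$ of the sums of $C_j,D_j,B_j$ over $j\in\cJ_k$.

\emph{Step 1: operator bounds.} We claim that
\begin{equation}\label{eq:three}
\|\hat B_k\|\le Rp,\qquad \|\hat D_k^*\hat C_{k-1}\|\le v_0^2p,\qquad \|\hat C_k\|^2,\ \|\hat D_k\|^2\le1+2v_0^2p .
\end{equation}
The first bound follows from $|\ip h{\hat B_kh'}|\le R\sum_{j\in\cJ_k}|N_jh||N_jh'|$ and Cauchy--Schwarz. For the second, write
\[
\ip{\hat D_kh}{\hat C_{k-1}h'}=\sum_{S}\ \sum_{j\in\cJ_k\setminus S}\ \sum_{j'\in\cJ_{k-1}\setminus S}\ip{\mX_j^*h_{S\cup j'}}{\mX_{j'}h'_{S\cup j}},
\]
where $S$ ranges over the sets that leave room for one more index in both layers. Fix $S$ and condition on its coordinates. Apply Lemma~\ref{lem:cross} to the independent pairs $(\sum_j\mX_j^*,\sum_jh'_{S\cup j})$ and $(\sum_{j'}\mX_{j'},\sum_{j'}h_{S\cup j'})$. Terms with mismatched indices vanish by centering, so the inner double sum has modulus at most
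\[
v_0^2\Big(\sum_{j'}|h_{S\cup j'}|^2\Big)^{1/2}\Big(\sum_j|h'_{S\cup j}|^2\Big)^{1/2}.
\]
Each component of $h$ or $h'$ occurs for at most $p$ sets $S$. Summing over $S$ therefore gives $v_0^2p|h||h'|$.

For the third bound, expand $|\sum_{j\in\cJ_k}C_jh|^2$. The diagonal terms add up to at most $\sum_S\ip{h_S}{(\Exp\mW_k^*\mW_k)h_S}\le|h|^2$. For the off-diagonal terms, repeat the last argument, evaluating the second pair on an independent copy of the coordinates outside $S$. This introduces extra terms with $j=j'$, each at most $v_0^2|h_{S\cup j}|^2$ in modulus by Lemma~\ref{lem:cross}. The off-diagonal total is thus at most $2v_0^2p|h|^2$. The same proof applies to $\hat D_k$.

\emph{Step 2: energy.} Let $\xi_0\in\cH'$ and $\xi_k=(\hat C_k+\hat D_k^*+\hat B_k)\xi_{k-1}$. Put $g_0=0$, $g_k=\hat C_k\xi_{k-1}$ and $f_k=\xi_k-g_k$. Take $u=1/n$ and $a=\sqrt{1+1/u}$, and set
\[
e_k=\max_{l\le k}\big(|f_l|^2+u|g_l|^2\big)^{1/2}.
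\]
Then $|\xi_l|\le ae_k$ for $l\le k$, by Cauchy--Schwarz. We have
\[
f_k=\hat D_k^*(f_{k-1}-ug_{k-1})+\big[(1+u)\hat D_k^*g_{k-1}+\hat B_k\xi_{k-1}\big].
\]
By \eqref{eq:three}, the bracket has norm at most $(2v_0^2+R)p\,ae_{k-1}$. Now use the identity
\[
|f-ug|^2+u|f+g|^2=(1+u)\big(|f|^2+u|g|^2\big).
\]
With \eqref{eq:three} and the triangle inequality, it gives
\[
e_k\le\sqrt{1+u}\,\big(1+v_0^2p+(2v_0^2+R)pa\big)\,e_{k-1}.
\]
Since $a\le\sqrt{2n}$, we obtain $|\xi_n|\le K|\xi_0|$ with
\[
K^2=(1+1/u)(1+u)^n\mathrm e^{8\varepsilon p}=\frac{(n+1)^{n+1}}{n^n}\,\mathrm e^{8\varepsilon p}.
\]
The same bound holds for the adjoint product.

\emph{Step 3: moments.} Let $\mZ=\mW_n\cdots\mW_1$. Apply $\mZ,\mZ^*,\mZ,\dots$, $p$ times in all, to a constant basis vector. Each application adds at most one index from each $\cJ_k$, so the vector never leaves $\cH'$. Summing squared norms over the basis gives $\Exp\tr(\mZ^*\mZ)^p\le dK^{2p}$. Markov's inequality with $p=\lceil\sqrt{\log(d/\alpha)/(8\varepsilon)}\rceil$ proves \eqref{eq:layers}.

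If $\Exp\mW_k^*\mW_k=\mI$, then $\mZ_k^*\mZ_k$ is a martingale, where $\mZ_k=\mW_k\cdots\mW_1$. By convexity $\tr(\mZ_k^*\mZ_k)^p$ is a submartingale, and Doob's inequality replaces Markov's.
\end{proof}

\section{Products with a Mean}\label{sec:drift}

\subsection{The Main Inequality}

Now let $\mW_k=\mA_k+\mX_k$ for $k\le n$, where $\mA_k$ is deterministic and $\mX_k$ is a centered function of $\omega_k$. We assume
\begin{equation}\label{eq:hyp}
\Exp\mW_k^*\mW_k\preceq\mI,\qquad\Exp\mW_k\mW_k^*\preceq\mI,\qquad\|\mX_k\|\le R .
\end{equation}
The first two conditions can always be arranged by rescaling the factors. Write $s_k=s(\mX_k)$ and $\mZ_k=\mW_k\cdots\mW_1$. It is convenient to allow some freedom in the correlation parameter.

\begin{definition}
Numbers $v_1,\dots,v_n\ge0$ are \emph{crossing parameters} if \eqref{eq:cross} holds with $v_kv_l$ in place of $v(\mX)v(\mX')$ in the following situation: $k\ne l$, $\mX\in\{\mX_k,\mX_k^*\}$, $\mX'\in\{\mX_l,\mX_l^*\}$, $h'$ is a function of $\omega_k$, and $h$ is a function of $\omega_l$.
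\end{definition}

By Lemma~\ref{lem:cross}, one can always take $v_k=v(\mX_k)$.

\begin{theorem}[Products with a Mean]\label{thm:drift}
There is a universal constant $c>0$ with the following property. Assume \eqref{eq:hyp}. Let $\tau>0$ satisfy $\tau\ge4\sum_ks_k^2$, and let $v^2=\sum_kv_k^2$ for crossing parameters $v_k$. If $\alpha,\delta\in(0,1)$ and
\begin{equation}\label{eq:cond}
(v^2+R)(1+\tau)^{3/2}\log\frac{2d}{\alpha\delta}\le c\,\delta^2,
\end{equation}
then
\[
\Pr\big(\|\mZ_n\|^2>(1+\delta)\,b(\tau)\big)\le\alpha .
\]
If $\Exp\mW_k^*\mW_k=\mI$ for all $k$, the same bound holds for $\max_{k\le n}\|\mZ_k\|^2$.
\end{theorem}

The number of factors does not appear in the statement. The heart of the proof is the following bound on low-degree vectors, in which a weight $\rho^N$ penalizes high degrees.

\begin{proposition}[Energy Estimate]\label{prop:energy}
Let $\rho\in[1,\sqrt2]$, let $Q\ge\max\{1,\tau\}$ be an integer, and let $u>0$ satisfy $u(1+u)\tau\le1$. Put
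\[
a=\sqrt{1+1/u},\qquad\varepsilon=(a+u)(v^2+R)Q,\qquad\widetilde W_k=\Pi_Q\,\rho^N\mW_k\rho^{-N}\,\Pi_Q .
\]
If $\varepsilon$ is below a universal constant, then
\[
\|\widetilde W_n\cdots\widetilde W_1\|^2\le(1+1/u)\exp\big(u\rho^2\tau+(\rho^2-1)\tau/4+O(\varepsilon)\big).
\]
\end{proposition}

High degrees need only a crude estimate.

\begin{lemma}[Growth of the Degree]\label{lem:degree}
If $R\le1$, then $\|3^N\mZ_n9^{-N}\|\le\mathrm e^{3\tau}$.
\end{lemma}

Both statements are proved in Section~\ref{sec:proofs}. They also apply to $\mZ_n^*$, since the hypotheses are unchanged by taking adjoints and reversing the order of the factors.

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
It suffices to prove the result with $\mathrm e^{6\delta}$ in place of $1+\delta$, and then replace $\delta$ by $\delta/12$. Write $\mZ=\mZ_n$ and $L=\log(2d/(\alpha\delta))$.

\emph{Step 1: parameters.} Take
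\[
u=\min\{u_\tau,1/\delta\},\qquad\rho^2=1+\delta u,\qquad P=\lceil5L/(\delta u)\rceil,\qquad P'=4P+\lceil5\tau\rceil,\qquad Q=P+P'.
\]
Then $(1+1/u)\mathrm e^{u\tau}\le(1+\delta)b(\tau)$. By \eqref{eq:ut}, $\tau\le1/u\le1+\tau$. Hence $Q\lesssim L/(\delta u)$, and
\[
\varepsilon\lesssim(v^2+R)(1+a/u)L/\delta\lesssim(v^2+R)(1+\tau)^{3/2}L/\delta\le c\delta .
\]
For small $c$, Proposition~\ref{prop:energy} gives $\|\widetilde W_n\cdots\widetilde W_1\|\le K$, where $K^2=\mathrm e^{3\delta}b(\tau)\ge1$.

\emph{Step 2: removing the intermediate projections.} Let $Z_\rho=\rho^N\mZ\rho^{-N}$. The factor $\mW_k$ can change an index set only by inserting or deleting $k$. A term of the product leading from $\cH_S$ to $\cH_{S'}$ therefore passes only through subsets of $S\cup S'$. It follows that
\[
\Pi_{P'}Z_\rho\Pi_P=\Pi_{P'}\widetilde W_n\cdots\widetilde W_1\Pi_P .
\]
By Lemma~\ref{lem:degree}, $\|(1-\Pi_{P'})Z_\rho\Pi_P\|\le2^{-P'}\mathrm e^{3\tau}9^P\le1$. Therefore
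\begin{equation}\label{eq:K}
\|\Pi_PZ_\rho\Pi_P\|\le K,\qquad\|Z_\rho\Pi_P\|\le2K,
\end{equation}
and the same bounds hold with $\mZ^*$ in place of $\mZ$.

\emph{Step 3: from operator bounds to probabilities.} Let $\mU_j=\mZ$ for odd $j$ and $\mU_j=\mZ^*$ for even $j$. Starting from a constant basis vector $\psi_0$, define
\[
\psi_j=\Pi_P\mU_j\psi_{j-1},\qquad r_j=(1-\Pi_P)\mU_j\psi_{j-1}.
\]
By \eqref{eq:K}, $|\psi_j|\le|\rho^N\psi_j|\le K^j$ and $|r_j|\le2\rho^{-P}K^j$.

Put $\lambda=(1+\delta)K$. Let $\mP_j$ be the random spectral projection onto $[\lambda^2,\infty)$ of $\mZ^*\mZ$ for even $j$, and of $\mZ\mZ^*$ for odd $j$. Then $\mP_j\mU_j=\mU_j\mP_{j-1}$. The numbers $x_j=|\mU_j\mP_{j-1}\psi_{j-1}|$ thus satisfy
\[
x_j\le|\mP_j\psi_j|+|r_j|\le x_{j+1}/\lambda+|r_j| .
\]
Iterate this, noting that $\lambda^{-j}|\psi_j|\to0$. We get $x_1\le\sum_{j\ge1}\lambda^{1-j}|r_j|\le2\lambda\rho^{-P}/\delta$. Summing $x_1^2$ over the basis, and using $\rho^2\ge2^{\delta u}$, gives
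\begin{equation}\label{eq:tail}
\Exp\tr(\mZ^*\mZ\,\mP_0)\le4d\lambda^2\rho^{-2P}/\delta^2\le\alpha\delta\lambda^2 .
\end{equation}
In particular, $\Pr(\|\mZ\|\ge\lambda)\le\alpha$.

If $\Exp\mW_k^*\mW_k=\mI$, then $\tr(\mZ_k^*\mZ_k-\lambda^2\mI)_+$ is a nonnegative submartingale, being a convex function of a martingale. Doob's inequality and \eqref{eq:tail} give
\[
\Pr\big(\max_{k\le n}\|\mZ_k\|^2\ge(1+\delta)\lambda^2\big)\le\alpha .
\]
Finally, $(1+\delta)\lambda^2\le\mathrm e^{6\delta}b(\tau)$.
\end{proof}

\subsection{Application: PSD Martingales and Sequential Tests}

We now return to \eqref{eq:Y}, with hypotheses stated directly on the increments.

\begin{theorem}[Dimension-Free Matrix Ville's Inequality]\label{thm:ville}
There is a universal constant $c>0$ with the following property. Let $\mE_1,\dots,\mE_n$ be independent PSD matrices with mean $\mI$ and $\|\mE_k-\mI\|\le R$. Let $\tau>0$ satisfy $\tau\ge\sum_k\|\Exp(\mE_k-\mI)^2\|$, and put $v^2=\sum_kv(\mE_k-\mI)^2$. If $\alpha,\delta\in(0,1)$ and
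\[
\big(v^2+R(1+\tau)\big)(1+\tau)^{3/2}\log\frac{2d}{\alpha\delta}\le c\,\delta^2,
\]
then
\[
\Pr\big(\exists k\le n,\ \mY_k\npreceq(1+\delta)\,b(\tau)\,\mI\big)\le\alpha .
\]
The case $n=\infty$ is allowed.
\end{theorem}

\begin{proof}
By monotone convergence we may take $n$ finite. For small $c$, the hypothesis forces $R\le\delta/10$. Let $\mW_k=\sqrt{\mE_k}$, so that $\mY_k=\mZ_k^*\mZ_k$ and $\Exp\mW_k^2=\mI$. Put $\mH_k=\mE_k-\mI$ and $\sigma_k=s(\mH_k)$.

For $|x|\le R$ we have $(\sqrt{1+x}-1)^2\le x^2/(4(1-R))$. Hence $\mX_k=\mW_k-\Exp\mW_k$ satisfies $\|\mX_k\|\le2R$ and $4s_k^2\le\sigma_k^2/(1-R)$. Moreover,
\[
\mX_k=\mH_k/2+(\mD_k-\Exp\mD_k),\qquad\mD_k=-(\mW_k-\mI)^2/2,
\]
and $s(\mD_k-\Exp\mD_k)\le R\sigma_k/4$ because $\mD_k^2\preceq R^2\mH_k^2/16$.

Insert this decomposition for both $\mX_k$ and $\mX_l$ in \eqref{eq:cross}. Bound the term with two $\mH$'s by Lemma~\ref{lem:cross}. For the other three terms, use Cauchy--Schwarz and the bound $|\mX h|\le s(\mX)|h|$, valid when $h$ is independent of $\mX$. The resulting constant is at most $v(\mH_k)v(\mH_l)+R\sigma_k\sigma_l$. So the numbers $(v(\mH_k)^2+R\sigma_k^2)^{1/2}$ are crossing parameters.

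Apply Theorem~\ref{thm:drift} with $\tau/(1-R)$ and $\delta/3$. By \eqref{eq:ut}, $b(\tau/(1-R))\le\mathrm e^{2R}b(\tau)$, and $(1+\delta/3)\mathrm e^{2R}\le1+\delta$.
\end{proof}

\begin{example}[Covariance Testing]\label{ex:cov}
Let $\vx_1,\dots,\vx_n\in\mathbb R^d$ be independent. Assume, for some $\kappa\ge1$, that $\|\vx_k\|^2\le\kappa d$ and that $\operatorname{Var}(\vx_k^*\mM\vx_k)\le\kappa\|\mM\|_{\mathrm F}^2$ for all $\mM$. To test the null hypothesis $\Exp\vx_k\vx_k^*=\mI$, use the betting increments of \cite{WR},
\[
\mE_k=\mI+\gamma(\vx_k\vx_k^*-\mI),\qquad\gamma=(\kappa dn)^{-1/2}.
\]
Under the null we may take $\tau=1$ and $R=\sqrt{\kappa d/n}$, and we have $v^2\le1/d$. Also $b(1)<4.86$. Suppose that $d\ge c'\log(d/\alpha)$ and $n\ge c'\kappa d\log^2(d/\alpha)$ for a large universal $c'$, with $d\ge2$. Then rejecting as soon as $\mY_k\npreceq5\mI$ is a level-$\alpha$ sequential test.

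The tests of \cite{WR} reject when $\mY_k\npreceq\mA$, for a chosen $\mA$ with $\tr\mA^{-1}=\alpha$. Every such matrix satisfies $\mA\succeq\alpha^{-1}\mI$. For $\alpha\le1/5$ and the same bets, the new test therefore rejects no later than any of them on every sample path. This includes thresholds $\mA$ tuned to the true alternative.
\end{example}

\section{Remarks}\label{sec:remarks}

\subsection{Tightness}\label{sec:tight}

\paragraph{The constant in Theorem~\ref{thm:layers}.} Take i.i.d.\ entries $\pm d^{-1/2}$, fix $n$, and let $d\to\infty$. Then $\varepsilon\log d\to0$. The squared singular values of the product converge to the Fuss--Catalan law \cite{AGT}, whose right edge is $(n+1)^{n+1}/n^n$.

\paragraph{The constant $b(\tau)$.} Fix a Frobenius-orthonormal basis of the Hermitian matrices. Let $\mG_k$ be a uniformly chosen basis element multiplied by $\pm\sqrt d$, and put $\mE_k=\mI+\sqrt{\tau/n}\,\mG_k$. Then $\Exp\mG_k^2=\mI$ and $v^2=\tau/d$, and $R\to0$ as $n\to\infty$. In this limit, $\mY_n$ converges in law to the invariant Brownian martingale on positive definite matrices. As $d\to\infty$, its spectral distribution converges to Biane's law with mean $1$ and variance $\tau$, whose right edge is $b(\tau)$ \cite{B,K}. No smaller constant can thus replace $b(\tau)$ in Theorem~\ref{thm:drift} or~\ref{thm:ville}.

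\paragraph{The condition $v^2\log d\lesssim\delta^2$.} Let $\mE_k$ be diagonal with independent entries $1\pm\sqrt{\tau/n}$, so that $v^2=\tau$. Take $\tau=\delta^2/\log d$. As $n\to\infty$, the logarithms of the diagonal entries of $\mY_n$ become independent $\mathcal N(-\tau/2,\tau)$ variables. As $d\to\infty$, it follows that $\|\mY_n\|\to\mathrm e^{\sqrt2\delta}>1+\delta$ in probability, while $b(\tau)\to1$. The dependence of our condition on $v$ and $d$ is therefore optimal up to the value of $c$.

\subsection{Limitations}

Our results require independent factors, whereas \eqref{eq:MVI} allows martingale dependence and predictable bets. The time-uniform statements require a martingale. For a supermartingale satisfying \eqref{eq:hyp}, a union bound over $k$ gives the same conclusion with $\alpha/n$ inside the logarithm. We do not claim that the factors $n^{3/2}$ and $(1+\tau)^{3/2}$ are optimal. Finally, the leading constants are sharp over the class of models considered, and a particular anisotropic model may have a smaller norm.

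\section{Omitted Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:energy}}

\emph{Step 1: normalization.} We work on $\Pi_Q\cH$. By \eqref{eq:split},
\[
\rho^N\mW_k\rho^{-N}=\mA_k+\rho C_k+\rho^{-1}D_k^*+B_k .
\]
Divide by $m_k=(1+(\rho^2-1)s_k^2)^{1/2}$ and compress to $\Pi_Q\cH$. For the rest of this proof, $A_k,C_k,D_k^*,B_k$ denote the four resulting terms. Since $\prod_km_k^2\le\exp((\rho^2-1)\tau/4)$, it suffices to bound the product of the operators $A_k+C_k+D_k^*+B_k$. By \eqref{eq:hyp},
\begin{equation}\label{eq:contr}
A_k^*A_k+C_k^*C_k\preceq1,\qquad A_kA_k^*+D_k^*D_k\preceq1,\qquad\|C_k\|,\|D_k\|\le\rho s_k,\qquad\|B_k\|\le R .
\end{equation}

Call an operator \emph{diagonal} if it acts on each $\cH_S$ as a deterministic matrix, which may depend on $S$. Let $\Lambda$ be diagonal, $k\ne l$, $F\in\{C_k,D_k\}$ and $F'\in\{C_l,D_l\}$. Then
\begin{equation}\label{eq:cross2}
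|\ip{Fh}{\Lambda F'h'}|\le2\|\Lambda\|\,v_kv_l\,|N_lh|\,|N_kh'| .
\end{equation}
Indeed, only sets $S$ containing both $k$ and $l$ contribute. Conditioning on the coordinates other than $\omega_k,\omega_l$ bounds the contribution of $S$ by $\rho^2\|\Lambda\|v_kv_l|h_{S\setminus k}||h'_{S\setminus l}|$. Cauchy--Schwarz then gives \eqref{eq:cross2}.

\emph{Step 2: the decomposition.} Dropping the index $k$, define
\[
T=A+D^*-ADA,\qquad G=C+ADA,\qquad J=C^*G,\qquad t=4u\rho^2s_k^2 .
\]
The operator $J$ is diagonal, and $u\|J\|\le t/2$. Since $s_k\le R$ and $u(1+u)\tau\le1$,
\begin{equation}\label{eq:t}
\sum_kt_k\le u\rho^2\tau\le2,\qquad\sum_kt_k^2a^2\lesssim R^2 .
\end{equation}

Start from $f_0=\xi_0$ and $g_0=0$. Given $(f,g)=(f_{k-1},g_{k-1})$, put $\xi=f+g$ and
\begin{gather*}
w=uJ^*g,\qquad\tilde f=f-w,\qquad\tilde g=g+w,\\
f_k=T\tilde f+D^*\tilde g+B\xi,\qquad g_k=(A+C)\tilde g+G\tilde f .
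\end{gather*}
Then $f_k+g_k=(A+C+D^*+B)\xi$, so $\xi_k=f_k+g_k$ is the orbit of $\xi_0$. Define the energy $\cE_k=|f_k|^2+u|g_k|^2$, which satisfies $|\xi_k|^2\le a^2\cE_k$.

The part $g_k$ consists of terms that end in a creation operator followed by a diagonal one. Explicitly, $g_k=A(1+uJ^*)g+C\xi+ADA\tilde f$. By induction, the vector $\tilde g$ at step $k$ has the form
\begin{equation}\label{eq:g}
\tilde g=\sum_{l<k}\Lambda_l\big(C_l\xi_{l-1}+A_lD_lA_l\tilde f_l\big).
\end{equation}
Here $\tilde f_l$ is the vector $\tilde f$ from step $l$, and each $\Lambda_l$ is diagonal with $\|\Lambda_l\|\le\prod_j(1+t_j/2)\le\mathrm e$.

\emph{Step 3: the main terms.} We first show that, for every $\varphi$,
\begin{equation}\label{eq:T}
|T\varphi|^2\le|\varphi|^2+2R^2|N_k\varphi|^2,\qquad|N_kT\varphi|\le|N_k\varphi|+\rho s_k|\varphi| .
\end{equation}
Put $\varphi_0=\Exp_k\varphi$, $\varphi_1=N_k\varphi$ and $z=DA\varphi_0$. Then $T\varphi=(A\varphi_0+D^*\varphi_1)+A(\varphi_1-z)$, and the two terms lie in the ranges of $\Exp_k$ and $N_k$ respectively. This gives the second bound. It also gives
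\[
|T\varphi|^2\le|A\varphi_0+D^*\varphi_1|^2+|\varphi_1-z|^2=|A\varphi_0|^2+|z|^2+|\varphi_1|^2+|D^*\varphi_1|^2,
\]
because the cross terms cancel. By \eqref{eq:contr},
\[
|A\varphi_0|^2+|z|^2\le2|A\varphi_0|^2-|A^*A\varphi_0|^2\le|\varphi_0|^2,
\]
which proves \eqref{eq:T}.

Next, expand $|g_k|^2$. Using \eqref{eq:contr} and $u\|G\|^2\le t$,
\begin{equation}\label{eq:gk}
u|g_k|^2\le u|\tilde g|^2+2u\Re\ip{\tilde g}{J\tilde f}+t|\tilde f|^2+2u\,|\ip{A\tilde g}{C\xi+ADA\tilde f}| .
\end{equation}
The vector $w$ was chosen to cancel the second term. Since $|w|\le t|g|/2$, we have
\begin{align*}
|\tilde f|^2&=|f|^2-2\Re\ip fw+|w|^2,\\
u|\tilde g|^2&\le(1+t)u|g|^2+u|w|^2,\\
2u\Re\ip{\tilde g}{J\tilde f}&=2\Re\ip{w+uJ^*w}{f-w}=2\Re\ip wf+O(t|w||f|+|w|^2),\\
t|\tilde f|^2&=t|f|^2+O(t|w||f|+|w|^2).
\end{align*}
Add these four lines and use $(1+u)|g|^2\le a^2\cE_{k-1}$. This gives
\begin{equation}\label{eq:main}
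|\tilde f|^2+u|\tilde g|^2+2u\Re\ip{\tilde g}{J\tilde f}+t|\tilde f|^2\le\big(1+t+O(t^2a^2)\big)\cE_{k-1}.
\end{equation}

\emph{Step 4: the error terms.} We prove by induction on $k$ that $\cE_k\le\mathrm e^3|\xi_0|^2$ for \emph{every} $\xi_0$. Assume this for all earlier indices. Take $|\xi_0|=1$ and put $y_k=|N_k\xi_0|$, so that $\sum_ky_k^2\le Q$.

By the induction hypothesis and \eqref{eq:t}, $|\tilde f_l|\lesssim1$ and $|\xi_{l-1}|\lesssim a$ for $l\le k$. The projection $N_k$ commutes with every operator used before step $k$, and with $J_k$. Applying the induction hypothesis to the initial vector $N_k\xi_0$ therefore gives
\[
|N_k\tilde f_l|\lesssim y_k,\qquad|N_k\xi_{l-1}|\lesssim ay_k\qquad(l\le k).
\]
Combine these bounds with \eqref{eq:cross2} and \eqref{eq:g}. For $F\in\{C_k,D_k\}$, every diagonal contraction $\Lambda$ and every $h$,
\[
|\ip{Fh}{\Lambda\tilde g}|\lesssim v_k\,ay_k\sum_{l<k}v_l|N_lh|\le\chi_k|h|,\qquad\chi_k:=av\sqrt Q\,v_ky_k .
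\]
Thus $|D^*\tilde g|\lesssim\chi_k$, and the last term of \eqref{eq:gk} is $O(ua\chi_k)$.

Also $|B\xi|\lesssim Ray_k$, and $B\xi$ lies in the range of $N_k$. By \eqref{eq:T}, $|T\tilde f|\lesssim1$ and $|N_kT\tilde f|\lesssim y_k+s_k$. Hence
\[
|f_k|^2\le|\tilde f|^2+O\big(\chi_k+\chi_k^2+Ray_k(y_k+s_k)+R^2a^2y_k^2\big).
\]
Together with \eqref{eq:gk} and \eqref{eq:main}, this yields $\cE_k\le(1+t_k)\cE_{k-1}+\eta_k$, where
\[
0\le\eta_k\lesssim t_k^2a^2+(1+ua)\chi_k+\chi_k^2+Ray_k(y_k+s_k)+R^2a^2y_k^2 .
\]
By Cauchy--Schwarz, $\sum_k\chi_k\le av^2Q$ and $\sum_ky_k(y_k+s_k)\le2Q$. Using \eqref{eq:t}, $ua^2=1+u$ and $Ra\le\varepsilon\le1$, we conclude that $\sum_{l\le k}\eta_l\lesssim\varepsilon$. Therefore
\[
\cE_k\le\mathrm e^{u\rho^2\tau}\big(1+O(\varepsilon)\big).
\]
For small $\varepsilon$ this is at most $\mathrm e^3$, which closes the induction. The proposition follows from $|\xi_n|^2\le(1+1/u)\cE_n$ and Step 1. \qed

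\subsection{Proof of Lemma~\ref{lem:degree}}

Since $\mW_k$ commutes with $N_j$ for $j\ne k$, the operator $3^N\mZ_n9^{-N}$ is the ordered product of the operators $3^{N_k}\mW_k9^{-N_k}$. With $\varphi_0=\Exp_k\varphi$, $\varphi_1=N_k\varphi$ and the operators of \eqref{eq:split},
\[
3^{N_k}\mW_k9^{-N_k}\varphi=\big(\mA_k\varphi_0+\tfrac19D_k^*\varphi_1\big)+3\big(C_k\varphi_0+\tfrac19(\mA_k+B_k)\varphi_1\big).
\]
The two terms are orthogonal. As $\|\mA_k\|\le1$ and $s_k\le R\le1$, the squared norm is at most
\[
(1+s_k^2)\big(|\varphi_0|^2+\tfrac1{81}|\varphi_1|^2\big)+18s_k^2|\varphi_0|^2+\tfrac{72}{81}|\varphi_1|^2\le(1+19s_k^2)|\varphi|^2 .
\]
The product thus has norm at most $\exp(19\tau/8)\le\mathrm e^{3\tau}$. \qed

\section{Conclusion}

Intrinsic freeness extends from sums to long products of independent random matrices. Its effect on products is larger: a bound that was exponential in the standard deviation becomes linear in the variance, with the sharp free constant. For PSD test martingales, this removes the dimension from the rejection threshold.

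Two questions remain open. The first is to find the largest cumulative variance for which linear growth persists. The second is to determine which predictable betting strategies are compatible with a dimension-free threshold.

\end{document}
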